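\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathrm{P}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}

\title{Logspace Completeness of NP-Complete Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether polynomial-time and logspace reductions define the same $\NP$-complete sets, and give a negative answer under hypotheses that compare time with space. If some set in $\P$ cannot be decided in linear space on average, then:
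\begin{itemize}
\item Some $\NP$-complete set is not complete under logspace many-one reductions. The set is p-isomorphic to $\SAT$, yet it is not even $\P$-hard under linear-space many-one reductions.
\end{itemize}
The nonuniform version of the hypothesis also rules out nonuniform $\NC$ reductions. For Turing reductions we use different hypotheses:
\begin{itemize}
\item If $\E\not\subseteq\DSPACE(2^{\epsilon n})$ for some $\epsilon>0$, then some $\NP$-complete set is not complete under Turing reductions that use space $n^{o(1)}$.
\item If $\EXP\neq\PSPACE$ and subexponentially secure one-way functions exist, then some $\NP$-complete set is not complete under polylogarithmic-space Turing reductions.
\end{itemize}
A separation of this kind was previously known for $\AC^0$ reductions. Our sets come from a construction used to separate autoreducibility notions, in which $\SAT$ is split according to the values of a hard set.
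\end{abstract}

\section{Introduction}

Completeness depends on the resources that a reduction may use. Two conventions are common for $\NP$: polynomial time \cite{GJ79} and logarithmic space \cite{Jon75,Pap94}. Whether they give the same complete sets is a long-standing open question. Throughout this paper, ``$\NP$-complete'' without qualification refers to polynomial-time many-one reductions.

The familiar $\NP$-complete problems are complete in both senses, and usually under much weaker reductions. Agrawal, Allender, and Rudich \cite{AAR98} proved that every set complete for $\NP$ under nonuniform $\AC^0$ reductions is complete under nonuniform $\NC^0$ reductions. Agrawal et al.\ \cite{AAIPR01} showed that this collapse does not reach polynomial time: an error-correcting encoding of $\SAT$ is $\NP$-complete but not complete under $\AC^0$ reductions. Their argument does not extend to logspace, where such codes are easy to compute. Buhrman, Spaan, and Torenvliet \cite{BST93} compared the power of logspace and polynomial-time truth-table reductions. For the $\NP$-complete sets themselves, we know of no earlier separation of logspace from polynomial time under any standard hypothesis. The exception is the degenerate case $\L\neq\P=\NP$, in which $\{0\}$ is an example.

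If $\L=\P$, the two kinds of reduction coincide, so any separation must either assume or prove that $\L\neq\P$. Our main assumption, the \emph{Space Hypothesis}, is that some set in $\P$ is mildly hard on average for linear space: every linear-space algorithm that never errs must give up on an inverse polynomial fraction of the inputs, at infinitely many lengths. This follows from the worst-case hypothesis that $\E\not\subseteq\DSPACE(2^{\epsilon n})$ for some $\epsilon>0$ (Lemma \ref{le:sufficient}). Hypotheses comparing time with space go back to Sipser \cite{Sip88}, and Antunes and Fortnow \cite{AF09} use an almost-everywhere form of the one just stated. Williams's simulation of time $t$ in space $O(\sqrt{t\log t})$ \cite{Wil25} is consistent with our hypotheses, because they allow an arbitrary exponent in the running time. Table \ref{table:results} lists what we prove.

Hitchcock and Shafei \cite{HS16}, building on Lutz and Mayordomo \cite{LM96} and Ambos-Spies and Bentzien \cite{AB00}, separated completeness and autoreducibility notions using the set
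\[ (G\cap\SAT)0\ \cup\ (\overline{G}\cap\SAT)1, \]
where $G\in\NP\cap\coNP$ is p-generic. The last bit of a member $xb$ of this set determines $G[x]$. A reduction that produces a member has therefore predicted a value of $G$, and genericity can be used to refute the prediction. We use the same idea with $G\in\P$. A polynomial-time reduction can then supply the extra bit, while a logspace reduction should be unable to.

The obstacle is that the reduction chooses $x$, and it may choose only strings on which $G$ is easy. Genericity prevents this, but average-case hardness does not. We therefore attach to $x$ the computations of $G$ on \emph{all outputs of an extractor applied to $x$}. Now consider a small-space reduction to the resulting set. If it produces many different members, then almost every input of $G$ appears in one of them, and we can look up its value by searching the outputs of the reduction. If it produces few different members, then it has many collisions, and we compute $G$ by the interpolation method that Cai and Sivakumar \cite{CS99}, following Ogihara \cite{Ogi96}, developed for sparse $\P$-hard sets. Either way $G$ is easy on average (Theorem \ref{th:main}).

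The collision argument is specific to many-one reductions. For Turing reductions we attach computations that depend only on the length of $x$, as Pavan and Selman \cite{PS02} and Hitchcock and Pavan \cite{HP07} did with accepting paths of $\NP$ machines. This gives a separation if $\E\not\subseteq\DSPACE(2^{\epsilon n})$ (Theorem \ref{th:turing}). If subexponentially secure one-way functions exist, the weaker assumption $\EXP\neq\PSPACE$ is enough (Theorem \ref{th:owf}). That proof uses Agrawal's idea \cite{Agr02} that pseudorandomness forces reductions to produce long strings. Gu, Hitchcock, and Pavan \cite{GHP10} earlier combined this idea with a hard tally set to separate Turing from many-one completeness.

Section \ref{sec:prelim} fixes notation and describes the construction. Section \ref{sec:space} treats many-one reductions, Section \ref{sec:turing} treats Turing reductions, and Section \ref{sec:conclusion} states the questions that remain.

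\begin{table}[ht!]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
hypothesis & $\mathcal{R}$ & notes\\
\hline\hline
Space Hypothesis & many-one, linear space & Theorem \ref{th:main}\\
\hline
nonuniform Space Hypothesis & many-one, linear space with advice & Theorem \ref{th:nonuniform}\\
\hline
$\E\not\subseteq\DSPACE(2^{n/d})$ & Turing, space $O(n^{1/d})$ & Theorem \ref{th:turing}\\
\hline
$\EXP\neq\PSPACE$ and subexponentially & Turing, polylogarithmic space & Theorem \ref{th:owf}\\
secure one-way functions & & \\
\hline
\end{tabular}
\caption{Under each hypothesis, some set p-isomorphic to $\SAT$ is not $\NP$-complete under $\mathcal{R}$-reductions. Every $\mathcal{R}$ includes the logspace many-one reductions.}
\label{table:results}
\end{center}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Sets are subsets of $\bits^*$, and $A[x]$ is $1$ if $x\in A$ and $0$ otherwise. Strings over $\{0,1,\#,\$\}$ are encoded with two bits per symbol. We write $\L=\DSPACE(\log n)$ and $\E=\DTIME(2^{O(n)})$.

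A \emph{linear-space many-one reduction} is computed by a deterministic machine with a read-only input tape, a write-only output tape, and $O(n)$ work space. We require its output to have polynomial length. Logspace reductions and logspace-uniform $\NC$ reductions are special cases. As usual, we never store the output of a space-bounded machine, but recompute its symbols when they are needed. A constant number of nested simulations of this kind costs the sum of their space bounds, up to a constant factor.

For \emph{Turing reductions in space $\sigma(n)\geq\log n$} we use the model of Ladner and Lynch \cite{LL76}. The query tape is write-only, is not charged as space, and is erased after each query. The space bounds we consider are constructible, so we may assume that the machine obeys its bound and halts within $2^{O(\sigma(n))}$ steps for every oracle. A configuration consists of the state, the work tapes, and the input and work head positions. Each query is determined by the input and by the configuration in which the machine starts to write it. It has length $2^{O(\sigma(n))}$, and its symbols can be recomputed in space $O(\sigma(n))$.

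An \emph{errorless heuristic} for $G$ is a deterministic algorithm that outputs either $G[u]$ or ``?'' on each input $u$. Its \emph{failure rate} at length $n$ is the fraction of $u\in\bits^n$ on which it outputs ``?''.

\medskip
\noindent\textbf{Space Hypothesis.} There are $G\in\P$ and $c\geq1$ such that every linear-space errorless heuristic for $G$ has failure rate greater than $n^{-c}$ for infinitely many $n$.
\medskip

The \emph{nonuniform Space Hypothesis} is the same statement for heuristics that also have read-only access to a polynomial-length advice string depending only on $n$.

\begin{lemma}\label{le:sufficient}
Each of the following implies the Space Hypothesis.
\begin{enumerate}
\item Some set in $\P$ has no decision algorithm whose expected space on a uniformly random $n$-bit input is $O(n)$.
\item $\E\not\subseteq\DSPACE(2^{\epsilon n})$ for some $\epsilon>0$.
\end{enumerate}
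\end{lemma}
\begin{proof}
Suppose the Space Hypothesis fails. We refute both statements.

Let $G\in\DTIME(n^k)$. Run a linear-space errorless heuristic whose failure rate is at most $n^{-k}$ for all large $n$, and use the $O(n^k)$-time algorithm when it fails. The expected space is $O(n)$.

Next let $K\in\E$ and $k\geq1$. Put $u$ in $G$ if $|u|=2^j\geq kj$ for some $j$ and the first $kj$ bits of $u$ have the form $s10\cdots0$ with $s\in K$. Then $G\in\P$. Take a linear-space errorless heuristic for $G$ with failure rate at most $n^{-k-1}$ for all large $n$. Given a sufficiently long $s$, let $j=\lceil(|s|+1)/k\rceil$ and $n=2^j$. The strings that begin with $s10^{kj-|s|-1}$ make up an $n^{-k}$ fraction of $\bits^n$, so the heuristic answers on at least one of them. Its answer is $K[s]$. Trying them all takes space $O(n)=O(2^{|s|/k})$.
\end{proof}

All of our sets come from one construction. Given $G\in\P$, fix a logspace-uniform family of fan-in-two circuits for $G$ \cite{Pap94}. The $n$th circuit has $S(n)=n^{O(1)}$ gates, listed in topological order with the inputs first and the output last. For $u\in\bits^n$, the \emph{trace} $\tau(u)\in\bits^{S(n)}$ lists the gate values on input $u$. Its last bit is $G[u]$. A proposed trace can be checked gate by gate in logarithmic space.

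A \emph{list function} $\Gamma$ is a polynomial-time function that maps each string to a list of nonempty strings. If $\Gamma(x)=(u_1,\ldots,u_r)$, define
\begin{equation}\label{eq:construction}
\Lambda(x)=x\,\#\,u_1\$\tau(u_1)\,\#\cdots\#\,u_r\$\tau(u_r)\,\#
\qquad\text{and}\qquad
A_{G,\Gamma}=\{\Lambda(x)\mid x\in\SAT\}.
\end{equation}
A string $z$ \emph{reveals} $u$ if it contains $\#u\$\tau(u)\#$. Thus $\Lambda(x)$ reveals every string in $\Gamma(x)$. Given any $z$ and $u$, we can test in space $O(\log(|z|+|u|))$ whether $z$ reveals $u$, and if so read off $G[u]$. This test does not require knowing whether $z\in A_{G,\Gamma}$.

\begin{lemma}\label{le:complete}
For every $G\in\P$ and every list function $\Gamma$, the set $A_{G,\Gamma}$ is $\NP$-complete and p-isomorphic to $\SAT$.
\end{lemma}
\begin{proof}
To test $z\in A_{G,\Gamma}$, let $x$ be the part of $z$ before the first $\#$, and check that $z=\Lambda(x)$ and $x\in\SAT$. Hence $A_{G,\Gamma}\in\NP$. The map $\Lambda$ reduces $\SAT$ to $A_{G,\Gamma}$. It is one-to-one and length-increasing, and it is computable and invertible in polynomial time. Because $\SAT$ is paddable, there is a reduction with the same properties in the other direction. Two sets related in this way are p-isomorphic \cite{BH77}.
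\end{proof}

We also need the extractors of Guruswami, Umans, and Vadhan. The next lemma is Theorem 1.5 of \cite{GUV09}, with entropy $2n$ and with the output truncated to $n$ bits.

\begin{lemma}[Guruswami, Umans, and Vadhan \cite{GUV09}]\label{le:guv}
For all $n\geq1$, $m\geq2n$, and $\eta>0$, there is a function $\Ext:\bits^m\times\bits^\ell\to\bits^n$ with $\ell=O(\log m+\log(1/\eta))$, uniformly computable in time polynomial in $m$ and $\log(1/\eta)$, with the following property. If $X\subseteq\bits^m$ and $|X|\geq2^{2n}$, then for uniform and independent $x\in X$ and $r\in\bits^\ell$, the distribution of $\Ext(x,r)$ is within statistical distance $\eta$ of uniform.
\end{lemma}

In particular, at most an $\eta$ fraction of $\bits^n$ lies outside $\Ext(X\times\bits^\ell)$.

\section{Logspace Completeness Under the Space Hypothesis}\label{sec:space}

Our main theorem separates the two definitions of $\NP$-completeness. It allows the weaker reductions much more than logarithmic space.

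\begin{theorem}\label{th:main}
If the Space Hypothesis holds, then there is a set that is
\begin{itemize}
\item $\NP$-complete and p-isomorphic to $\SAT$, and
\item not $\P$-hard under linear-space many-one reductions.
\end{itemize}
In particular, this set is not $\NP$-complete under logspace many-one reductions.
\end{theorem}

The theorem rests on the following unconditional lemma, which turns a reduction into a heuristic.

\begin{lemma}\label{le:core}
For every $G\in\P$ and $c\geq1$, there are a list function $\Gamma$ and a set $H\in\P$ with the following property. Let $\Lambda$ be as in \eqref{eq:construction}. If $H$ has a linear-space many-one reduction to some subset of the range of $\Lambda$, then $G$ has a linear-space errorless heuristic with failure rate at most $n^{-c}$ for all large $n$.
\end{lemma}
\begin{proof}
We may assume that $c$ is an integer.

\medskip\noindent\emph{The list function.}
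For $m\geq2n\geq2$, let $\Ext_{m,n}$ be the function from Lemma \ref{le:guv} with $\eta=m^{-c}$. For $x\in\bits^m$, let $\Gamma(x)$ list $\Ext_{m,n}(x,r)$ for all $1\leq n\leq m/2$ and all seeds $r$. The seeds have length $O(\log m)$, so $\Gamma$ is computable in polynomial time.

\medskip\noindent\emph{The set $H$.}
Consider only lengths $n$ beyond a point after which $S=S(n)\leq2^n$. Let $t=t(n)$ be the least number of the form $2\cdot3^j$ that is at least $4n$, so that $4n\leq t<12n$. The polynomial $Y^t+Y^{t/2}+1$ is irreducible over $\mathrm{GF}(2)$ \cite[Theorem 1.1.28]{vL99}. We use it to identify $\F=\mathrm{GF}(2^t)$ with $\bits^t$. Field operations then take polynomial time and $O(n)$ space. Order $\F$ lexicographically, and let $\omega_1,\ldots,\omega_S$ be its first $S$ elements.

For $u\in\bits^n$, let $P_u$ be the polynomial over $\F$ of degree less than $S$ such that $P_u(\omega_i)$ is the $i$th bit of $\tau(u)$ for $1\leq i\leq S$. Define
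\[ H=\{uab\mid u\in\bits^n,\ a,b\in\bits^{t(n)},\ P_u(a)=b\}, \]
where $n$ ranges over the lengths under consideration. The length $n+2t(n)$ of $uab$ determines $n$. We can compute $\tau(u)$ and interpolate in polynomial time, so $H\in\P$.

\medskip\noindent\emph{The heuristic.}
Let $f$ be a linear-space reduction from $H$ to a subset $A$ of the range of $\Lambda$. Since $|uab|\leq25n$, computing $f(uab)$ takes space $O(n)$, and $|f(uab)|\leq p(n)$ for some polynomial $p$. On input $u\in\bits^n$, the heuristic proceeds as follows. (At the finitely many excluded lengths it outputs ``?''.)
\begin{enumerate}
\item For each pair $(a_0,b_0)\in\F^2$:
\begin{enumerate}
\item Let $Z=\{a\in\F\mid f(uab)=f(ua_0b_0)\text{ for some }b\in\F\}$. If $|Z|<S$, go on to the next pair.
\item Let $a_1,\ldots,a_S$ be the first $S$ elements of $Z$, and let $b_j$ be the first $b$ with $f(ua_jb)=f(ua_0b_0)$. For $1\leq i\leq S$, let
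\begin{equation}\label{eq:lagrange}
q_i=\sum_{j=1}^{S}b_j\prod_{\substack{1\leq l\leq S\\ l\neq j}}\frac{\omega_i-a_l}{a_j-a_l}.
\end{equation}
\item If every $q_i$ is $0$ or $1$ and $q_1\cdots q_S=\tau(u)$, output $q_S$ and halt.
\end{enumerate}
\item For each $v\in\bits^n$ and $(a,b)\in\F^2$, test whether $f(vab)$ reveals $u$. If it does, output the revealed value of $G[u]$ and halt.
\item Output ``?''.
\end{enumerate}
The heuristic answers only after checking a trace of $u$, so it is errorless.

It also runs in space $O(n)$, because none of $Z$, the lists $(a_j)$ and $(b_j)$, or the list $(q_i)$ is stored. Two values of $f$ are compared symbol by symbol. Given $j$, we find $a_j$ and $b_j$ by running through $\F^2$ with a counter. Given $i$, we evaluate \eqref{eq:lagrange} with one accumulator for the sum and one for the product. The test in step 1(c) needs at most three of the $q_i$ at a time. These subroutines are nested to constant depth, and each holds a constant number of $O(n)$-bit values. Step 2 stores only $v$, $a$, $b$, and the work space of $f$ and of the test.

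\medskip\noindent\emph{The failure rate.}
Fix $n$ large enough that $S\cdot p(n)\leq2^{2n}$. For $v\in\bits^n$ and $a\in\F$, write $z_v(a)=f(v\,a\,P_v(a))$. Every $z_v(a)$ belongs to $A$, since $v\,a\,P_v(a)\in H$. There are two cases.
\begin{itemize}
\item \emph{For every $v\in\bits^n$, the function $z_v$ takes some value at least $S$ times.}
Fix an input $u$, let $z$ be such a value of $z_u$, and choose $a_0$ with $z_u(a_0)=z$. Consider step 1 with $b_0=P_u(a_0)$. Then $|Z|\geq S$. For each $j$ we have $f(ua_jb_j)=z\in A$, so $ua_jb_j\in H$ and $b_j=P_u(a_j)$. The $a_j$ are distinct and $\deg P_u<S$, so Lagrange's formula \eqref{eq:lagrange} gives $q_i=P_u(\omega_i)$. Thus $q_1\cdots q_S=\tau(u)$ and step 1 answers. In this case the failure rate at length $n$ is zero.

\item \emph{For some $v\in\bits^n$, the function $z_v$ takes each value fewer than $S$ times.}
Then $z_v$ has at least $2^{4n}/S$ distinct values. Each is $\Lambda(x)$ for a different string $x$, and $|x|<p(n)$. Hence there are a length $m$ and a set $X\subseteq\bits^m$ with
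\[ |X|\geq\frac{2^{4n}}{S\cdot p(n)}\geq2^{2n} \]
such that $\Lambda(x)$ is a value of $z_v$ for every $x\in X$. The size of $X$ forces $m\geq2n$. So for each $x\in X$, the list $\Gamma(x)$ includes $\Ext_{m,n}(x,r)$ for all seeds $r$. By Lemma \ref{le:guv}, all but an $m^{-c}\leq n^{-c}$ fraction of the strings $u\in\bits^n$ occur in $\Gamma(x)$ for some $x\in X$. For such $u$ and $x$, the string $\Lambda(x)$ reveals $u$, and it is among the strings examined in step 2. The heuristic therefore answers on $u$.
\end{itemize}
In both cases the failure rate is at most $n^{-c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $G$ and $c$ witness the Space Hypothesis, and let $\Gamma$ and $H$ be given by Lemma \ref{le:core}. By Lemma \ref{le:complete}, $A_{G,\Gamma}$ is $\NP$-complete and p-isomorphic to $\SAT$. It is a subset of the range of $\Lambda$, so a linear-space reduction from $H$ to $A_{G,\Gamma}$ would give a heuristic that contradicts the choice of $G$ and $c$.
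\end{proof}

The hypothesis is close to necessary for this conclusion. If $\P\subseteq\DSPACE(n)$, then every set other than $\emptyset$ and $\bits^*$ is $\P$-hard under linear-space reductions. The only gap is between worst-case and average-case hardness.

Combining Theorem \ref{th:main} with Lemma \ref{le:sufficient} gives the following unconditional statement.

\begin{corollary}\label{co:collapse}
If every $\NP$-complete set is complete under logspace many-one reductions, then every set in $\P$ can be decided in expected linear space on uniformly random inputs, and $\E\subseteq\DSPACE(2^{\epsilon n})$ for every $\epsilon>0$.
\end{corollary}

Lemma \ref{le:core} applies to every subset of the range of $\Lambda$, so the separation extends beyond $\NP$.

\begin{corollary}\label{co:degrees}
If the Space Hypothesis holds, then every set $K\neq\bits^*$ is polynomial-time many-one equivalent to a set that is not $\P$-hard under linear-space many-one reductions. In particular, polynomial-time and logspace many-one completeness differ for $\PSPACE$, for $\EXP$, and for each level of the polynomial-time hierarchy.
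\end{corollary}
\begin{proof}
Use $\{\Lambda(x)\mid x\in K\}$, with $\Lambda$ as in the proof of Theorem \ref{th:main}. The map $\Lambda$ reduces $K$ to this set. For the reverse reduction, send $\Lambda(x)$ to $x$ and send all other strings to a fixed nonmember of $K$.
\end{proof}

The separation of Agrawal et al.\ \cite{AAIPR01} holds for nonuniform $\AC^0$ reductions. Under the nonuniform hypothesis, ours extends it to all of nonuniform $\NC$.

\begin{theorem}\label{th:nonuniform}
If the nonuniform Space Hypothesis holds, then some set p-isomorphic to $\SAT$ is not $\P$-hard under linear-space many-one reductions with polynomial advice. In particular, it is not $\NP$-complete under $\L/\mathrm{poly}$ or nonuniform $\NC$ many-one reductions.
\end{theorem}
\begin{proof}
On inputs of length $n$, the heuristic in Lemma \ref{le:core} evaluates $f$ only at length $n+2t(n)$. If $f$ uses advice, we give the heuristic the advice for that length, and the proofs of Lemma \ref{le:core} and Theorem \ref{th:main} are otherwise unchanged. For the last statement, a circuit of polynomial size and polylogarithmic depth that is supplied as advice can be evaluated depth-first in polylogarithmic space.
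\end{proof}

\section{Turing Separations Under Other Hypotheses}\label{sec:turing}

A Turing reduction may combine the answers to a small set of queries in many ways, so the first case of Lemma \ref{le:core} has no direct analogue. In this section the attached computations depend only on the length of the formula. A single long member of the set then reveals the value we want.

Fix $K\in\E$ and an integer $d\geq1$. For a string $s$, let $\hat s=s10^{2^{|s|}-|s|-1}$, which has length $2^{|s|}$. The set $G=\{\hat s\mid s\in K\}$ is in $\P$. Let $\Gamma(x)$ list, in the standard order of $s$, all $\hat s$ with $2^{|s|}\leq|x|^d$. Define
\[ B_{K,d}=A_{G,\Gamma}. \]
By Lemma \ref{le:complete}, this set is $\NP$-complete and p-isomorphic to $\SAT$. Here $\Gamma$ is computable in logspace and traces can be checked in logspace, so the range of $\Lambda$ is in $\L$.

\begin{theorem}\label{th:turing}
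If $\E\not\subseteq\DSPACE(2^{n/d})$, then some set p-isomorphic to $\SAT$ is not $\P$-hard under Turing reductions in space $O(n^{1/d})$.
\end{theorem}
\begin{proof}
Choose $K\in\E-\DSPACE(2^{n/d})$, and suppose that $M$ reduces $G$ to $B_{K,d}$ in space $O(n^{1/d})$. Given $s$, let $N=2^{|s|}$ and simulate $M$ on $\hat s$. Handle each query $z$ as follows.
\begin{itemize}
\item If $z$ is not in the range of $\Lambda$, answer no.
\item If $z=\Lambda(x)$ and $|x|^d<N$, decide whether $x\in\SAT$ by exhaustive search, and answer accordingly.
\item If $z=\Lambda(x)$ and $|x|^d\geq N$, then $z$ reveals $\hat s$. Stop and output $G[\hat s]=K[s]$.
\end{itemize}
If the third case never occurs, then all queries are answered correctly, and $M$ outputs $K[s]$. The machine $M$, the tests on $z$, and the exhaustive search each use space $O(N^{1/d})$. Hence $K\in\DSPACE(2^{n/d})$, a contradiction.
\end{proof}

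The hypotheses used so far would all fail if time $t$ could be simulated in space $t^\epsilon$ for every $\epsilon>0$. Our last theorem uses only $\EXP\neq\PSPACE$ to compare time with space, and adds a cryptographic assumption. A polynomial-time function is a \emph{subexponentially secure one-way function} if, for some $\epsilon>0$ and all large $n$, no circuit of size $2^{n^\epsilon}$ inverts it on a random $n$-bit input with probability greater than $2^{-n^\epsilon}$. We use the standard pseudorandom functions obtained from such a function, in the following form.

\begin{lemma}[H{\aa}stad et al.\ \cite{HILL99}; Goldreich, Goldwasser, and Micali \cite{GGM86}]\label{le:prf}
If subexponentially secure one-way functions exist, then there are $0<\delta\leq1$ and a polynomial-time function $F(k,i)\in\bits$, defined for $k\in\bits^\lambda$ and $0\leq i<2^\lambda$, with the following property. Write $g_n(k)=F(k,0)\cdots F(k,n-1)$. For all large $\lambda$ and all $n\leq2^\lambda$, no circuit of size $2^{\lambda^\delta}$ distinguishes $g_n(k)$, for uniform $k\in\bits^\lambda$, from a uniform $n$-bit string with advantage greater than $1/10$.
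\end{lemma}

\begin{theorem}\label{th:owf}
If $\EXP\neq\PSPACE$ and subexponentially secure one-way functions exist, then some set p-isomorphic to $\SAT$ is not $\NP$-complete under polylogarithmic-space Turing reductions.
\end{theorem}
\begin{proof}
By padding, there is a set $K\in\E-\PSPACE$. Let $B=B_{K,1}$. With $g$ and $\delta$ as in Lemma \ref{le:prf}, define
\[ R=\{g_n(k)\mid n\geq4\text{ is even and }k\in\bits^{n/2}\}. \]
Then $R\in\NP$. Suppose that $M$ reduces $R$ to $B$ in space $O(\log^e n)$, where $e\geq1$ is an integer. We will show that $K\in\PSPACE$.

Let $s$ be a sufficiently long string, and put $a=\lceil2/\delta\rceil$, $N=2^{|s|}$, and $n=N^a$. For $y\in\bits^n$, let $T(y)=1$ if there is a configuration from which $M$ on input $y$ writes a query that reveals $\hat s$, and let $T(y)=0$ otherwise. All configurations within the space bound are allowed here, reachable or not, and each is run only until its first query or until it exceeds the time or space bound. Thus $T$ does not involve the oracle, and it has a circuit of size $2^{O(\log^e n)}$.

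We first show that $T$ accepts many strings. Let $B_N=\{\Lambda(x)\mid x\in\SAT,\ |x|<N\}$. Every member of $B-B_N$ reveals $\hat s$. The computations of $M$ with oracles $B$ and $B_N$ agree until such a member is queried, so
\begin{equation}\label{eq:agree}
T(y)=0\ \Longrightarrow\ M^{B_N}(y)=M^B(y)=R[y].
\end{equation}
The set $B_N$ has fewer than $2^N$ members, each of length polynomial in $N$. Storing them in a table gives a circuit of size at most $2^{2N}$ for $M^{B_N}$ on $n$-bit inputs. Since $(n/2)^\delta\geq N^2/2$, Lemma \ref{le:prf} with $\lambda=n/2$ applies to this circuit and to the circuit for $T$.

Let $U$ be uniform on $\bits^n$, let $W=g_n(k)$ for uniform $k\in\bits^{n/2}$, and let $\theta=\Pr[T(U)=1]$. Then $\Pr[T(W)=1]\leq\theta+1/10$. Also $W\in R$ always, and $\Pr[U\in R]\leq2^{-n/2}$. By \eqref{eq:agree},
\[ \Pr[M^{B_N}(W)=1]\geq\tfrac{9}{10}-\theta
\qquad\text{and}\qquad
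\Pr[M^{B_N}(U)=1]\leq\theta+2^{-n/2}. \]
These two probabilities differ by at most $1/10$. Hence $2\theta\geq4/5-2^{-n/2}$, and so $\theta\geq1/3$.

Now apply Lemma \ref{le:prf} again, with the much shorter key length $\lambda=(\log n)^{a(e+1)}$. We have $n\leq2^\lambda$ and $\lambda^\delta\geq(\log n)^{2(e+1)}$, so the lemma applies to the circuit for $T$. It follows that $T(g_n(k))=1$ for some $k\in\bits^\lambda$.

To decide whether $s\in K$, run through all keys $k\in\bits^\lambda$ and all configurations of $M$ on input $g_n(k)$. For each, test whether the query written from that configuration reveals $\hat s$. Some test succeeds, and it yields $G[\hat s]=K[s]$. Each bit of $g_n(k)$ is recomputed when needed, in space polynomial in $\lambda$. Since $\log n=a|s|$, the whole search uses space polynomial in $|s|$. Thus $K\in\PSPACE$, a contradiction.
\end{proof}

For a slightly more restrictive notion of completeness, the assumption $\EXP\neq\PSPACE$ is exactly what is needed. A \emph{$\P$-uniform $\NC$ reduction} is a many-one reduction computed by circuits of polynomial size and polylogarithmic depth, where the $n$th circuit can be constructed in time polynomial in $n$. The link between this kind of uniformity and exponential time is due to Allender \cite{All89}.

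\begin{corollary}\label{co:iff}
Assume that subexponentially secure one-way functions exist. Then $\EXP\neq\PSPACE$ if and only if some set is $\NP$-complete under $\P$-uniform $\NC$ reductions but not under polylogarithmic-space many-one reductions.
\end{corollary}
\begin{proof}
Suppose $\EXP\neq\PSPACE$, and let $B$ be the set in the proof of Theorem \ref{th:owf}. Every set in $\NP$ has a Cook--Levin reduction to $\SAT$ that is computed by uniform $\NC$ circuits and whose output length depends only on the input length. The string $\Lambda(x)$ is $x$ followed by a suffix that depends only on $|x|$ and is computable in polynomial time. Wiring this suffix into the circuits gives a $\P$-uniform $\NC$ reduction to $B$. By Theorem \ref{th:owf}, $B$ is not complete under polylogarithmic-space reductions.

Suppose instead that $\EXP=\PSPACE$, and consider any $\P$-uniform $\NC$ reduction. Given $n$ and $i$ in binary, the $i$th symbol in the description of its $n$th circuit can be computed in exponential time, and hence in polynomial space. So the circuit can be generated in space polylogarithmic in $n$. Depth-first evaluation then computes the reduction in polylogarithmic space.
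\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our separations are conditional, as any separation must be unless it proves $\L\neq\P$. Three questions remain about how far the hypotheses can be weakened.

Does $\L\neq\P$ alone imply that some $\NP$-complete set is not logspace complete? This would characterize the problem exactly, and we have not proved it. A first step would be to replace the Space Hypothesis by its worst-case form $\P\not\subseteq\DSPACE(n)$. Our argument does not do this, because each formula carries only polynomially many computations and a reduction might avoid a rare hard input.

Does the Space Hypothesis give a separation for logspace Turing reductions? The extractor half of Lemma \ref{le:core} applies whenever a reduction asks many different queries that belong to the set. What is missing is a substitute for interpolation when it asks few.

Can the one-way functions be removed from Theorem \ref{th:owf}? They are used only to find, in polylogarithmic space, an input on which the reduction writes a long member of the set.

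\begin{thebibliography}{99}\small
\bibitem{Agr02} M. Agrawal. Pseudo-random generators and structure of complete degrees. In \emph{IEEE Conference on Computational Complexity}, 2002.
\bibitem{AAIPR01} M. Agrawal, E. Allender, R. Impagliazzo, T. Pitassi, and S. Rudich. Reducing the complexity of reductions. \emph{Computational Complexity}, 10:117--138, 2001.
\bibitem{AAR98} M. Agrawal, E. Allender, and S. Rudich. Reductions in circuit complexity: an isomorphism theorem and a gap theorem. \emph{J. Comput. Syst. Sci.}, 57(2), 1998.
\bibitem{All89} E. Allender. P-uniform circuit complexity. \emph{J. ACM}, 36(4), 1989.
\bibitem{AB00} K. Ambos-Spies and L. Bentzien. Separating NP-completeness notions under strong hypotheses. \emph{J. Comput. Syst. Sci.}, 61(3), 2000.
\bibitem{AF09} L. Antunes and L. Fortnow. Worst-case running times for average-case algorithms. In \emph{IEEE Conference on Computational Complexity}, 2009.
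\bibitem{BH77} L. Berman and J. Hartmanis. On isomorphisms and density of NP and other complete sets. \emph{SIAM J. Comput.}, 6(2), 1977.
\bibitem{BST93} H. Buhrman, E. Spaan, and L. Torenvliet. The relative power of logspace and polynomial time reductions. \emph{Computational Complexity}, 3:231--244, 1993.
\bibitem{CS99} J.-Y. Cai and D. Sivakumar. Sparse hard sets for P: resolution of a conjecture of Hartmanis. \emph{J. Comput. Syst. Sci.}, 58(2), 1999.
\bibitem{GJ79} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GGM86} O. Goldreich, S. Goldwasser, and S. Micali. How to construct random functions. \emph{J. ACM}, 33(4), 1986.
\bibitem{GHP10} X. Gu, J. M. Hitchcock, and A. Pavan. Collapsing and separating completeness notions under average-case and worst-case hypotheses. In \emph{STACS}, pages 429--440, 2010.
\bibitem{GUV09} V. Guruswami, C. Umans, and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 56(4), 2009.
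\bibitem{HILL99} J. H{\aa}stad, R. Impagliazzo, L. A. Levin, and M. Luby. A pseudorandom generator from any one-way function. \emph{SIAM J. Comput.}, 28(4), 1999.
\bibitem{HP07} J. M. Hitchcock and A. Pavan. Comparing reductions to NP-complete sets. \emph{Information and Computation}, 205(5), 2007.
\bibitem{HS16} J. M. Hitchcock and H. Shafei. Autoreducibility of NP-complete sets. In \emph{STACS}, 2016.
\bibitem{Jon75} N. D. Jones. Space-bounded reducibility among combinatorial problems. \emph{J. Comput. Syst. Sci.}, 11(1), 1975.
\bibitem{LL76} R. E. Ladner and N. A. Lynch. Relativization of questions about log space computability. \emph{Mathematical Systems Theory}, 10, 1976.
\bibitem{vL99} J. H. van Lint. \emph{Introduction to Coding Theory}. Springer, third edition, 1999.
\bibitem{LM96} J. H. Lutz and E. Mayordomo. Cook versus Karp-Levin: separating completeness notions if NP is not small. \emph{Theoret. Comput. Sci.}, 164, 1996.
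\bibitem{Ogi96} M. Ogihara. Sparse hard sets for P yield space-efficient algorithms. \emph{Chicago J. Theoret. Comput. Sci.}, 1996.
\bibitem{Pap94} C. H. Papadimitriou. \emph{Computational Complexity}. Addison-Wesley, 1994.
\bibitem{PS02} A. Pavan and A. L. Selman. Separation of NP-completeness notions. \emph{SIAM J. Comput.}, 31(3), 2002.
\bibitem{Sip88} M. Sipser. Expanders, randomness, or time versus space. \emph{J. Comput. Syst. Sci.}, 36(3), 1988.
\bibitem{Wil25} R. Williams. Simulating time with square-root space. In \emph{STOC}, 2025. arXiv:2502.17779.
\end{thebibliography}

\end{document}
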